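\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\Zp{\widehat{\mathbb Z}_p}
\def\WP{{\mathbb W}{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\m{{\sf m}}

\begin{document}

\title[Quantum lens and weighted projective spaces]{Equivariant Classification of Quantum Lens Spaces\\ and Classification of Quantum Weighted Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C^*$-algebras of quantum lens spaces of prime order $p$, with weights coprime with $p$, are classified up to circle-equivariant isomorphism in every dimension. The complete invariant consists of the Reidemeister torsions of certain classical lens spaces determined by the weights, and of the $(p-1)$-st power of a bidiagonal matrix over $\FF_p$. In dimension five the classification is obtained for every order. It is also shown that, for arbitrary positive weights, $C(\WP^n_q(m_0,\ldots,m_n))$ is an AF graph $C^*$-algebra, for which the numbers $m_i/\gcd(m_0,\ldots,m_i)$ form a complete isomorphism invariant.
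\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of how much of the weights of a quantum lens or weighted projective space can be recovered from its $C^*$-algebra. We answer it for all quantum weighted projective spaces, and for quantum lens spaces of prime order and any dimension, considered together with their circle action.

Classical lens spaces were classified by Reidemeister and Franz by means of torsion, which separates even homotopy equivalent ones; see \cite{Fra}, \cite[\S 12]{Mil}. Their quantum counterparts \cite{HS2} and the quantum weighted projective spaces \cite{BF} are quotients of the quantum spheres of \cite{VS} by weighted actions of a cyclic group $\ZZ_N$ and of the circle $\TT$. Brzezi\'nski and Szyma\'nski \cite{BS} studied both families through graph $C^*$-algebras; see also \cite{GZ}. They classified the quantum weighted projective lines, and computed $K$-theory in higher dimensions under a coprimeness assumption. The isomorphism problem for quantum lens spaces was taken up in \cite{ERRS}, \cite{JKR} and \cite{GZ}. In low dimensions the $C^*$-algebra alone retains little information. For an odd prime $N=p$ and weights coprime with $p$, it does not depend on the weights in dimensions below $2p+1$, \cite{JKR}.

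Eilers and Zegers \cite{EZ} therefore posed the problem of classifying quantum lens spaces together with the circle action inherited from the sphere. They solved it in dimension three, in dimension five for prime $N$, and for $N=3,4,6,12$. They also expressed the expectation that their number-theoretic criteria have a deeper explanation. We show that the equivariant problem contains the Reidemeister--Franz problem for an infinite family of classical lens spaces, and that for prime $N$ it is governed by torsion and one matrix congruence.

For a directed graph $E$ with range and source maps $\varrho$ and $\varsigma$, the algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$, one for each vertex, and partial isometries $S_e$ with mutually orthogonal ranges, one for each edge, such that
$$
S_e^*S_e=P_{\varrho(e)},\qquad S_eS_e^*\leq P_{\varsigma(e)},\qquad P_v=\sum_{\varsigma(e)=v}S_eS_e^* .
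$$
The last relation is imposed when the sum is finite and non-empty. Whether such algebras are classified equivariantly by ordered equivariant $K_0$ is the analytic form of a conjecture of Hazrat \cite{Haz}. Graphs with disjoint cycles are treated by Va\v s \cite{Vas}. Equivariantly, quantum lens spaces are corners of algebras of such graphs, and we prove the statement we need directly (Proposition~\ref{prop.lift}). The main work is to decide when the resulting modules are isomorphic.

The material is arranged in three further sections. In Section~\ref{sec.proj} we describe the ordered equivariant $K_0$-groups of quantum spheres. We deduce that every quantum weighted projective space is isomorphic to exactly one with $m_0=1$, and give its graph and its $K$-theory (Theorem~\ref{thm.proj}). That a separable unital type I algebra with finitely many ideals has some graph model is known from \cite{EKRT}, and the graphs that occur are amplified in the sense of \cite{ERS}. The bibliography of \cite{RZ} lists a work on graph models of quantum weighted projective spaces which was not available to us, so no priority is claimed for the existence of such a model.

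In Section~\ref{sec.lens} we turn to lens spaces of arbitrary order. We construct the torsion invariants and complete the classification in dimension five (Theorem~\ref{thm.five}). Section~\ref{sec.prime} contains the main result, Theorem~\ref{thm.main}, which solves the problem of Eilers and Zegers for prime orders in all dimensions. As in \cite{EZ}, the weights of lens spaces are assumed coprime with the order. For composite orders in dimensions above five we obtain necessary conditions and sufficient conditions, but not a complete classification.

\section{Classification of quantum weighted projective spaces}\label{sec.proj}

In this section we compute an ordered group that underlies both classification problems, and apply it to weighted projective spaces.

Fix $q\in(0,1)$. By \cite{HS1}, the algebra $C(S_q^{2n+1})$ with standard generators $z_0,\ldots,z_n$ is isomorphic to $C^*(L_{2n+1})$. Here $L_{2n+1}$ has vertices $v_0,\ldots,v_n$ and one edge $e_{ij}$ from $v_i$ to $v_j$ whenever $i\leq j$. Let $G$ be a compact abelian group with dual $\Gamma$. Characters $\chi_0,\ldots,\chi_n\in\Gamma$ define an action $z_i\mapsto\chi_i(g)z_i$, which corresponds to $S_{e_{ij}}\mapsto\chi_i(g)S_{e_{ij}}$. Given positive integers $\m=(m_0,\ldots,m_n)$, we use two instances:
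\begin{itemize}
\item[(W)] $G=\TT$, $\Gamma=\langle t\rangle$, $\chi_i=t^{m_i}$;
\item[(L)] $G=\ZZ_N\times\TT$, $\Gamma=\langle t\mid t^N=1\rangle\times\langle x\rangle$, $\chi_i=t^{m_i}x$.
\end{itemize}
In case (W) the fixed point algebra is $C(\WP_q^n(\m))$.

By \cite{KP}, the crossed product by $G$ is the algebra of the skew product graph. This graph has vertices $(v_i,\gamma)$, $\gamma\in\Gamma$, and an edge from $(v_i,\gamma)$ to $(v_j,\gamma\chi_i)$ for each $j\geq i$. The fixed point algebra is the corner given by $\sum_iP_{(v_i,1)}$. In both cases there are no cycles, so the crossed product is AF. Its $K_0$-group is the $\ZZ[\Gamma]$-module with generators $p_i=[P_{(v_i,1)}]$ and relations $p_i=\chi_i(p_i+\cdots+p_n)$, and the $\gamma p_i$ generate the positive cone. In terms of $Q_i=p_i+\cdots+p_n$ the relations read $Q_{i+1}=(1-\chi_i)Q_i$ and $Q_{n+1}=0$. We thus obtain the dimension group
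\begin{equation}\label{M}
M=\ZZ[\Gamma]/(Q_{n+1}),\qquad Q_i=\prod_{k<i}(1-\chi_k),\qquad M_+=\sum_i\NN[\Gamma]\,Q_i ,
\end{equation}
in which the unit of the fixed point algebra has class $1$. Put $F_i=Q_iM$. Since no $1-\chi_k$ is a zero divisor in $\ZZ[\Gamma]$, we have $F_i/F_{i+1}\cong\ZZ[\Gamma/\langle\chi_i\rangle]$.

A {\em point of level $i$} is a pair $z=(i,\gamma\langle\chi_i\rangle)$. Its {\em lifts} are the elements $\gamma Q_i$, with $\gamma$ running over the coset. There are finitely many points, and we order them by
$$
(j,\gamma'\langle\chi_j\rangle)<(i,\gamma\langle\chi_i\rangle)\iff j>i\ \mbox{ and }\ \gamma'\in\gamma\langle\chi_i,\ldots,\chi_j\rangle .
$$
This order is generated by the relations between neighbouring levels. Let $M_{<z}$ be the subgroup generated by the lifts of all points below $z$, and choose one lift $b_z$ of each point.

\begin{lemma}\label{lem.order}
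The $b_z$ form a basis of $M$. An element $\sum c_zb_z$ is positive if and only if $c_z>0$ at every maximal point of its support.
\end{lemma}
\begin{proof}
The first claim follows from the description of $F_i/F_{i+1}$. The identity
\begin{equation}\label{telescope}
\gamma Q_i=\gamma\chi_i^KQ_i+\sum_{k=0}^{K-1}\gamma\chi_i^kQ_{i+1}
\end{equation}
shows that two lifts of $z$ differ by an element of $M_{<z}$. Hence $M_{<z}$ is spanned by the $b_w$ with $w<z$. The elements described in the lemma form a semigroup that contains all lifts, and so contains $M_+$.

For the converse it suffices to show that $u\leq b$ for every lift $b$ of $z$ and every $u\in M_{<z}$. We use downward induction on the level $i$ of $z$. As $M$ is unperforated, it is enough to prove that $kb_w\leq b$ for all $k\in\NN$ and $w<z$. Suppose that $w$ has level $i+1$. By \eqref{telescope}, $b$ dominates sums of arbitrarily many lifts of $w$. By the inductive hypothesis each such lift $b'$ satisfies $b_w\leq 2b'$, and the claim follows. Any other $w$ lies below some $w'<z$ of level $i+1$, and then $kb_w\leq b_{w'}\leq b$.
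\end{proof}

Consequently, order ideals of $M$ correspond to downward closed sets of points. An order isomorphism between two such groups, or between order ideals in them, therefore induces an isomorphism $z\mapsto z'$ of the ordered sets of points. It maps $b_z+M_{<z}$ onto the corresponding coset for $z'$.

Now consider case (W), and put
$$
l_i=\frac{m_i}{\gcd(m_0,\ldots,m_i)},\qquad i=0,\ldots,n,
$$
so that $l_0=1$. Let $W(\m)$ be the graph with vertices $(i,u)$, $u\in\ZZ_{l_i}$, and with infinitely many edges from $(i,u)$ to $(j,u')$ whenever $i<j$ and $u\equiv u'$ modulo $\gcd(l_i,\ldots,l_j)$.

\begin{theorem}\label{thm.proj}
For all positive weights, $C(\WP_q^n(\m))\cong C^*(W(\m))$. This is an AF-algebra with $K_0$-group $\ZZ^{l_0+\cdots+l_n}$. Two such algebras are isomorphic if and only if they are Morita equivalent, and this happens if and only if their sequences $(l_0,\ldots,l_n)$ are equal.
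\end{theorem}
\begin{proof}
The dimension group of $C(\WP_q^n(\m))$ is the order ideal of $M$ generated by $1=b_{z_0}$, where $z_0=(0,\langle\chi_0\rangle)$. Put $g_i=\gcd(m_0,\ldots,m_i)$. The points $z\leq z_0$ of level $i$ are the cosets of $t^{g_iu}$, $u\in\ZZ_{l_i}$. The number $c_i=g_{i-1}/g_i$ is coprime with $l_i$, so $\gcd(m_{i-1},m_i)=g_i\gcd(l_{i-1},l_i)$. Therefore
$$
(i,u')<(i-1,u)\iff c_iu\equiv u'\pmod{\gcd(l_{i-1},l_i)} .
$$
Choose successively units $\alpha_i$ of $\ZZ_{l_i}$ with $\alpha_ic_i\equiv\alpha_{i-1}$ modulo $\gcd(l_{i-1},l_i)$. Then $(i,u)\mapsto(i,\alpha_iu)$ identifies the points $z\leq z_0$ with the vertices of $W(\m)$, ordered by the existence of edges.

The graph $W(\m)$ has no cycles, and each vertex is a sink or an infinite emitter. Thus $C^*(W(\m))$ is AF and its $K_0$-group is free on the vertices. By \cite{Tom}, the positive cone is generated by the classes $[P_z]-\sum_e[P_{\varrho(e)}]$, where $e$ runs over a finite set of edges emitted by $z$. This is the cone of Lemma~\ref{lem.order}. The map that sends $b_{z_0}$ to $\sum_z[P_z]$ and every other $b_z$ to $[P_z]$ is hence a unital order isomorphism. Elliott's theorem \cite{Ell} gives the first claim.

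A Morita equivalence preserves the ordered set of points. The level of a point is the length of the longest chain above it, and there are $l_i$ points of level $i$.
\end{proof}

\begin{example}
The algebra $C(\WP^2_q(6,10,15))$ is isomorphic to $C(\WP_q^2(1,5,15))$ and has $K_0$-group $\ZZ^{21}$. No two of the weights $6,10,15$ are coprime, so this case lies outside the scope of \cite{BS}.
\end{example}

\section{Equivariant $K$-theory of quantum lens spaces}\label{sec.lens}

In this section we reduce the equivariant isomorphism problem to algebra, extract the torsion invariants, and settle dimension five.

From now on we are in case (L), and the weights are units of $\ZZ_N$. The algebra $C(L_q^{2n+1}(N;\m))$ of $\ZZ_N$-fixed points carries the residual action of $\TT$. We write $\m\sim\m'$ if the algebras for $\m$ and $\m'$ are equivariantly isomorphic, and mark objects associated to $\m'$ with a prime. Proportional sequences define the same subalgebra of $C(S_q^{2n+1})$, so they are equivalent.

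Put $\Lambda=\ZZ[x,x^{-1}]$. Then $F_i/F_{i+1}\cong\Lambda/(x^N-1)$, with generator $Q_i$. As $\chi_i^N=x^N$,
\begin{equation}\label{defect}
(1-x^N)Q_i=\sum_{k=0}^{N-1}\chi_i^kQ_{i+1}.
\end{equation}
Every $\gamma\in\Gamma$ has the form $x^k\chi_i^{-K}$ with $K\geq0$. Hence \eqref{telescope} and downward induction give
\begin{equation}\label{cone}
M_+\cap F_i=\sum_{j\geq i}\NN[x,x^{-1}]\,Q_j .
\end{equation}

A $\Lambda$-linear map $f:M\to M'$ is {\em filtered} if $f(F_i)\subseteq F'_i$ for all $i$. Its {\em diagonal entries} $u_i$ are defined by $f(Q_i)\in u_iQ_i'+F'_{i+1}$. We call $f$ {\em monomial} if all the $u_i$ are powers of $x$. Monomial maps are bijective. By the remarks after Lemma~\ref{lem.order}, every $\Lambda$-linear order isomorphism is monomial.

\begin{proposition}\label{prop.lift}
$\m\sim\m'$ if and only if there is a $\Lambda$-linear order isomorphism $f:M\to M'$ with $f(1)=1$.
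\end{proposition}
\begin{proof}
The lens space algebra is, equivariantly, a full corner of $C^*(L_{2n+1}\times_\m\ZZ_N)$ with its gauge action; see \cite{HS2}, \cite[Section~1]{EZ}. Each level of this skew product graph is one cycle of length $N$. Let $\cA=C^*(L_{2n+1}\times_\m\ZZ_N)\otimes\cK(H)$, where $H$ contains every character of $\TT$ with countably infinite multiplicity. Then $\cA^\TT$ is the stabilised crossed product, an AF-algebra with dimension group $M$. Thus $M$ is the ordered equivariant $K_0$-group of the lens space algebra, which proves necessity. By cancellation in $\cA^\TT$, invariant projections $P,\bar P$ satisfy $[\bar P]=x^k[P]$ exactly when there is a partial isometry of degree $k$ from $P$ to $\bar P$.

Let $\cJ_i$ be the ideal of $\cA$ generated by the vertices of level at least $i$. Call an invariant projection $P\in\cJ_i$ {\em $i$-admissible} if there is $S\in P\cA P$ of degree $N$ such that
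\begin{itemize}
\item $S^*S=P$, and $P\cA P$ is generated by $S$ and $P\cJ_{i+1}P$;
\item $S^{*k}a\to0$ as $k\to\infty$, for all $a\in\cJ_{i+1}$.
\end{itemize}
This property depends only on $[P]$, and is preserved by multiplication by $x^{\pm1}$. A vertex projection of level $i$ is $i$-admissible, with $S$ given by the cycle through the vertex. So all lifts of points of level $i$ are $i$-admissible.

We claim that, for $z$ of level $i$, every class in $b_z+M_{<z}$ is $i$-admissible. We use two moves, which are operator forms of state splitting. Let $b=[P]$ be an admissible class in this coset, and let $0\leq c\leq(1-x^N)b$. Choose an invariant projection $e\leq P-SS^*$ of class $c$; it lies in $\cJ_{i+1}$. Then $b-c$ is admissible, with isometry $S(P-e)$, because $(S(P-e))^k=S^k(P-e)$. Next let $u$ be a partial isometry of degree $N$ with $uu^*=e$ and $u^*u\perp P$. Then $b+x^{-N}c$ is admissible, with isometry $S+u$, because $(S+u)^k=S^{k-1}(S+u)$.

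By \eqref{defect} and the inclusion $(1-x^N)F_{i+1}\subseteq F_{i+2}$, the element $(1-x^N)b$ of $M_{<z}$ has a positive coefficient at every $w<z$ of level $i+1$. Being a sum of lifts, it dominates some lift of each such $w$. The moves can thus change $b$ by $\pm b_w$ modulo $F_{i+2}$. By Lemma~\ref{lem.order}, $(1-x^N)b$ also dominates every positive element of $M_{<z}\cap F_{i+2}$. This group is $x^N$-invariant and generated by its positive elements, so the moves can add any of its elements to $b$. The claim follows.

By \eqref{cone}, we may write $(1-x^N)Q_i=\sum_{j>i}a_{ij}Q_j$ with $a_{ij}\in\NN[x,x^{-1}]$. Let $E$ be the graph with vertices $0,\ldots,n$, a loop of degree $N$ at each vertex, and an edge of degree $k$ from $i$ to $j$ for each term $x^k$ of $a_{ij}$, counted with multiplicity. The degrees define a circle action on $C^*(E)$.

Given $f$, choose orthogonal invariant projections $R_i\in\cA'$ with $[R_i]=f(Q_i)$. By the claim, $R_i$ is $i$-admissible, with isometry $S_i$, say. Since $[R_i-S_iS_i^*]=\sum_ja_{ij}[R_j]$, we can write $R_i-S_iS_i^*=\sum_eT_eT_e^*$. Here $e$ runs over the edges from $i$ to later vertices, $T_e$ has the degree of $e$, and $T_e^*T_e=R_{\varrho(e)}$. This yields an equivariant homomorphism $\phi:C^*(E)\to R\cA'R$, where $R=\sum R_i$.

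The only cycle without exits is the loop at $n$. Its image is a unitary of $R_n\cA'R_n$ of non-zero degree, and so has full spectrum. Hence $\phi$ is injective, by \cite[Theorem~1.2]{Szy}. To see that it is onto, put $R_+=R_{i+1}+\cdots+R_n$ and assume inductively that the image contains $R_+\cA'R_+$. For $a\in R_i\cJ'_{i+1}$, admissibility gives
$$
a=\sum_{k\geq0}\sum_eS_i^kT_e\,(T_e^*S_i^{*k}a).
$$
This shows first that the image contains $R_i\cA'R_+$, and then that it contains $R_i\cJ'_{i+1}R_i$. It also contains $S_i$, hence $R_i\cA'R_i$, which completes the induction.

Since $[R_0]=1$, the corner $P_0C^*(E)P_0$ is equivariantly isomorphic to $C(L_q^{2n+1}(N;\m'))$. The same argument, applied to the identity map of $M$, identifies this corner with $C(L_q^{2n+1}(N;\m))$.
\end{proof}

Let $d$ divide $N$. A pair $i<j$ is a {\em return} of $\m$ modulo $d$ if $m_j\equiv m_i$ and $m_k\not\equiv m_i$ modulo $d$ for $i<k<j$. For a return and a root of unity $\zeta$ of order $d$, define the {\em torsion}
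\begin{equation}\label{torsion}
\Delta_{ij}(\zeta)=\prod_{i<k<j}(1-\zeta^{c_k}),\qquad c_k=1-m_k/m_i .
\end{equation}
When the $c_k$ are units modulo $d$, this is the Reidemeister torsion of the classical lens space with rotation numbers $c_k^{-1}$, \cite[\S12]{Mil}. Extend scalars to an algebraically closed field $\Bbbk$ of characteristic zero, and let $M_\zeta$ be the generalised $\zeta$-eigenspace of $x$, with the induced filtration.

\begin{lemma}\label{lem.torsion}
\begin{enumerate}
\item If there is a monomial map $M\to M'$, then $\m$ and $\m'$ have the same returns modulo every divisor of $N$.
\item Let $(i,j)$ be a return of both sequences modulo the order of $\zeta$. Then the diagonal entries of any filtered $\Bbbk[x]$-linear map $f:M_\zeta\to M'_\zeta$ satisfy $u_i\Delta_{ij}(\zeta)=u_j\Delta'_{ij}(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ have order $d$, and decompose $M_\zeta$ into eigenspaces of $t$. Each non-zero eigenspace is a single Jordan block for $x$. The block for the eigenvalue $\theta$ occupies the levels $k$ with $\theta^{m_k}\zeta=1$, that is, those with $m_k$ in one residue class modulo $d$. So the dimension of $\ker(x-\zeta)$ on $F_i/F_{j+1}$ is the number of distinct residues among $m_i,\ldots,m_j$. These numbers determine the returns, which proves (1).

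Let $v$ be the component of $Q_i$ in the block that occupies level $i$. There $1-\chi_i=1-x/\zeta$, so
$$
(1-x/\zeta)v\in\Delta_{ij}(\zeta)^{-1}Q_j+F_{j+1}.
$$
Apply $f$ and project onto the block of $M'_\zeta$ that occupies levels $i$ and $j$. The projection of $f(v)$ is $h(x)v'$, with $h(\zeta)=u_i$. Comparing coefficients of $Q'_j$ gives $u_i/\Delta'_{ij}(\zeta)=u_j/\Delta_{ij}(\zeta)$.
\end{proof}

Put $\nu_d(t)=(t^N-1)/(t^d-1)$. The module $M$ is free over $\ZZ[t]/(t^N-1)$, with basis $Q_0,\ldots,Q_n$. It is therefore a fibre product,
\begin{equation}\label{fibre}
M=M/(t^d-1)\ \times_{M/(t^d-1,\,\nu_d(t))}\ M/(\nu_d(t)),
\end{equation}
compatibly with the filtrations. The first factor is the module \eqref{M} for the order $d$.

\begin{proposition}\label{prop.reduce}
Let $d$ divide $N$.
\begin{enumerate}
\item A monomial map for the order $N$ induces one for the order $d$.
\item Suppose that $\m\equiv\m'$ modulo $d$, and that $\gcd(m_i-m_j,N)$ and $\gcd(m'_i-m'_j,N)$ divide $d$ for all $i\neq j$. Then $\m\sim\m'$.
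\end{enumerate}
\end{proposition}
\begin{proof}
Both factors in \eqref{fibre} are torsion-free groups. On the eigenspace $t=\theta$ the eigenvalues of $x$ are the $\theta^{-m_i}$, which have the same order as $\theta$. Hence $(t^d-1)M$ consists of the elements killed by a power of $\nu_d(x)$. It is thus preserved by $\Lambda$-linear maps, which gives (1).

In (2), the $\theta^{-m_i}$ are distinct roots of $\nu_d$ whenever $\nu_d(\theta)=0$. So $\nu_d(x)$ kills $M/(\nu_d(t))$. The successive quotients of this module are copies of $\Lambda/(\nu_d(x))$, so it is free over that ring with basis $Q_i$. Thus $Q_i\mapsto Q_i'$ defines a $\Lambda$-isomorphism of the second factors in \eqref{fibre}. On the first factors it defines the identity. The two maps agree on the common quotient, since the $Q_i$ generate it over $\Lambda$. We obtain an isomorphism $M\to M'$ with $Q_i\mapsto Q_i'$, to which \eqref{cone} and Proposition~\ref{prop.lift} apply.
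\end{proof}

\begin{theorem}\label{thm.five}
Let $n=2$, let $N$ be arbitrary, and put $d_{ij}=\gcd(m_i-m_j,N)$. Then $\m\sim\m'$ if and only if, for all $i<j$, $d_{ij}=d'_{ij}$ and the two sequences are proportional modulo $d_{ij}$.
\end{theorem}
\begin{proof}
For sufficiency, rescale so that $m_0=m_0'$, and apply Proposition~\ref{prop.reduce}(2) with $d$ the least common multiple of the $d_{ij}$.

Conversely, let $f$ be a monomial map. Lemma~\ref{lem.torsion}(1) gives $d_{ij}=d'_{ij}$. By Proposition~\ref{prop.reduce}(1) we may assume that $N=d_{ij}$. After rescaling, both sequences have the entry $1$ in places $i$ and $j$, and we must show that the remaining entries $b,b'$ agree. Put $g=\gcd(1-b,N)=\gcd(1-b',N)$. We may assume that $g<N$.

If $\m=(1,b,1)$, Lemma~\ref{lem.torsion}(2) gives an integer $\kappa$ such that $1-x^{1-b}=x^\kappa(1-x^{1-b'})$ at all $N$-th roots of unity. This is then an identity in $\Lambda/(x^N-1)$, and so $b=b'$.

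For the other two cases put $\nu(u)=\sum_{k=0}^{N-1}u^k$ and $\psi(u)=\sum_{k=0}^{N-1}ku^k$. We evaluate \eqref{defect} in $M/NM$. If $\m=(1,1,b)$, put $c=1-b^{-1}$ and $\beta=1$. Then $\chi_0=\chi_1$ acts on $F_2$ as $x^c$, and
$$
(1-x^N)Q_0=(\psi(x^c)+\nu(x^c))Q_2,\qquad(1-x^N)Q_1=\nu(x^c)Q_2 .
$$
If $\m=(b,1,1)$, put $c=1-b$ and $\beta=b$. Then $\chi_0=\chi_1^bx^c$ and $(1-\chi_1)^2F_1=0$, so that
$$
(1-x^N)Q_0=\nu(x^c)Q_1-b\,\psi(x^c)Q_2,\qquad(1-x^N)Q_1=0 .
$$
In the ring $\ZZ_N[x]/(x^N-1)$ we have $\nu(x^c)=\nu(x^{c'})=g(1+x^g+\cdots+x^{N-g})$. Applying $f$ to the first relation and comparing coefficients of $Q_2'$, we find in both cases that
$$
x^\kappa\beta\,\psi(x^c)-\beta'\psi(x^{c'})\in(\nu(x^c))
$$
in this ring, for some $\kappa$. Multiply by $1-x^g$. Since $(1-x^c)\psi(x^c)=\nu(x^c)$, we have $(1-x^g)\psi(x^c)=u\,\nu(x^c)$, where $u$ is the inverse of $c/g$ modulo $N/g$. It follows that $\beta u\equiv\beta'u'$ modulo $N/g$, so $c/\beta\equiv c'/\beta'$ modulo $N$. In both cases this says that $b^{-1}=b'^{-1}$.
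\end{proof}

\section{Quantum lens spaces of prime order}\label{sec.prime}

In this section $N=p$ is an odd prime; for $p=2$ there is only one sequence of weights. Returns are taken modulo $p$. Let $J(\m)$ be the square matrix of size $n+1$ over $\FF_p$ whose non-zero entries are
$$
J(\m)_{ii}=m_i^{-1},\qquad J(\m)_{i,i+1}=-m_i^{-1}.
$$
We can now state the main result of the paper.

\begin{theorem}\label{thm.main}
The algebras $C(L_q^{2n+1}(p;\m))$ and $C(L_q^{2n+1}(p;\m'))$ are equivariantly isomorphic if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] The sequences $\m$ and $\m'$ have the same returns. For each return $(i,j)$, the tuples $(1-m_k/m_i)_{i<k<j}$ and $(1-m'_k/m'_i)_{i<k<j}$ in $\FF_p$ differ by a permutation and an even number of sign changes.
\item[(b)] $J(\m)^{p-1}=J(\m')^{p-1}$.
\end{itemize}
\end{theorem}

For the proof we pass to $p$-adic coordinates in which the $Q_i$ become homogeneous polynomials, up to units. We then show that (b) forces a periodic structure on non-proportional pairs, and use that structure to construct an isomorphism.

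Let $\Phi$ be the $p$-th cyclotomic polynomial and put $B=M/(\Phi(t))$. For $d=1$, \eqref{fibre} presents $M$ as the fibre product of $\Lambda/(1-x)^{n+1}$ and $B$ over $B/(t-1)=\FF_p[x]/(1-x)^{n+1}$. We use the symmetrised generators
$$
\widetilde Q_i=t^{-(m_0+\cdots+m_{i-1})/2}Q_i ,
$$
with halves taken in $\FF_p$. Modulo $F_{i+1}$, they differ from the $Q_i$ by powers of $x$.

Write $\Zp$ for the $p$-adic integers, and $\hat a\in\Zp$ for the $(p-1)$-st root of unity that reduces to $a\in\FF_p^\times$. By \cite[Theorem~1]{LT}, the formal groups attached to $py+y^p$ and to $(1+y)^p-1$ are isomorphic. Explicitly, there is a series $\iota(y)=1+y+\cdots$ over $\Zp$ such that
$$
\iota(py+y^p)=\iota(y)^p,\qquad\iota(\hat ay)=\iota(y)^{\hat a}.
$$
Substitute $x=\iota(y)$ and $t=\iota(s)$. Then $\Phi(t)$ is a unit multiple of $s^{p-1}+p$, and
\begin{equation}\label{epsilon}
t^{-a/2}(1-t^ax)=(y+\hat as)\,\varepsilon(\hat as,y),\qquad
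\varepsilon(u,y)=\frac{\iota(u)^{-1/2}-\iota(u)^{1/2}\iota(y)}{u+y}.
\end{equation}
Since $\iota(-y)=\iota(y)^{-1}$, $\varepsilon$ is a power series, with constant term $-1$. Therefore
$$
\widehat B:=B\otimes\Zp=\Zp[[s,y]]\Big/\Big(s^{p-1}+p,\ \prod_{k=0}^n(y+\hat m_ks)\Big).
$$
Each quotient $F_i/F_{i+1}$ of $\widehat B$ is a copy of the domain $\cO=\Zp[y]/(y^{p-1}+p)$, on which $s$ acts as $s_i=-y/\hat m_i$.

In $\widehat B[1/p]$ we can form $\sigma=s/y$. For $0\leq i\leq n+1$ and $Y\subseteq\FF_p^\times$, put
$$
\Pi_i=\prod_{k<i}(1+\hat m_k\sigma),\qquad\Pi_Y=\prod_{a\in Y}(1+\hat a\sigma),\qquad\pi=\sigma^{p-1}-1 .
$$
The ring $V=\Zp[\sigma]/(\Pi_{n+1})$ has basis $\Pi_0,\ldots,\Pi_n$ and is filtered by the ideals $\Pi_iV$. The elements $y^i\Pi_i$ generate $\widehat B$ over $\Zp[[y]]$, and
$$
\widehat B[1/p]=V[1/p][y]\big/\big(y^{p-1}+p(1+\pi)^{-1}\big).
$$
So a filtered $\Zp[\pi]$-linear map $V\to V'$ extends to a filtered $\Zp[[y]]$-linear map $\widehat B[1/p]\to\widehat B'[1/p]$. Since $-\sigma\Pi_i=\hat m_i^{-1}(\Pi_i-\Pi_{i+1})$, condition (b) says that multiplication by $\pi$ has the same matrix on $V/pV$ and on $V'/pV'$.

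There is one family for which these matrices agree even over $\Zp$. Let $X=X_1\cup\cdots\cup X_\delta$ be a partition of a coset of a subgroup of $\FF_p^\times$. Let $\mu_1,\ldots,\mu_\delta$ be scalars such that the sets $\mu_kX_k$ partition a coset $X'$ of the same subgroup. List $X_1,\ldots,X_\delta,X_1,\ldots$ in turn, each time in an arbitrary order, and let $\m$ be a segment of this list. Obtain $\m'$ by multiplying the entries from $X_k$ by $\mu_k$. We call $(\m,\m')$ a {\em cyclic pair}.

\begin{lemma}\label{lem.cyclic}
For a cyclic pair, $\pi$ has the same matrix on $V$ and on $V'$, and it preserves the span of $\{\Pi_i: m_i\in X_k\}$ for every $k$.
\end{lemma}
\begin{proof}
The matrices for a segment are diagonal blocks of those for a longer list. So we may assume that $\m$ is a concatenation of complete listings of the $X_k$. Let one listing of $X_k$ start at $i$, and put $e=|X|$. The corresponding basis vectors span $\{\Pi_ih:\deg h<|X_k|\}$. Multiplication by $\Pi_X$ sends $\Pi_ih$ to $\Pi_{i+e}h$, or to zero if $i+e>n$. It therefore preserves the stated spans. Its matrix depends only on ratios of elements within each $X_k$, so it agrees with that of $\Pi_{X'}$. Finally, $\Pi_X=1-(-\hat a\sigma)^e$ for $a\in X$. Hence $\pi=(1-\Pi_X)^{(p-1)/e}-1$, and likewise for $X'$.
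\end{proof}

In the next two lemmas we assume that (a) and (b) hold, that $\m$ has a return, and that $\m$ and $\m'$ are not proportional. Put $\lambda_i=m_i'/m_i$. As the returns agree, $\lambda_i$ depends only on the value $a=m_i$, and we write $a'=m'_i$. Let $I_1,\ldots,I_r$ be the {\em runs}, that is, the maximal intervals of indices on which $\lambda$ is constant. Let $L_k=\{m_i:i\in I_k\}$, and let $W_k$ be the span of the $\Pi_i$ with $i\in I_k$. Write $\sigma^0$ for the block diagonal part of multiplication by $\sigma$ on $V=\bigoplus W_k$, and $\pi_{kl}:W_k\to W_l$ for the blocks of $\pi$. Finally, put $Y=L_1$ and $\ell=|I_1|$.

\begin{lemma}\label{lem.structure}
There is an integer $\delta$, $2\leq\delta<r$, with the following properties.
\begin{enumerate}
\item The entries of $\m$ in any $\delta$ consecutive runs are distinct. For $k+\delta\leq r$, we have $L_{k+\delta}\subseteq L_k$ if $k>1$, and $L_k\subseteq L_{k+\delta}$ if $k+\delta<r$.
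\item If $k\not\equiv l$ modulo $\delta$, then $L_k\cap L_l=\emptyset$ and $\pi_{kl}\equiv0$ modulo $p$.
\item Either $n+1-\ell\leq p-1$, or $r\geq\delta+2$ and $(\m,\m')$ is a cyclic pair with parts $L_2,\ldots,L_{\delta+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work modulo $p$. By (b), the matrix of $\pi$ commutes with $J(\m)$ and $J(\m')$, and so with $J(\m)J(\m')^{-1}=\mathrm{diag}(\lambda_i)$. Hence $\pi$ commutes with the spectral projections of this diagonal matrix. Compressing $\sigma$ by these projections, we see that $\pi$ commutes with $\sigma^0$ and with $\sigma-\sigma^0$.

Under $\sigma^0$, the space $W_k$ is the cyclic module $\FF_p[\sigma]/\prod_{i\in I_k}(1+m_i\sigma)$, generated by its first basis vector $\xi_k$. The $\pi_{kl}$ are module maps. For $k<r$, the operator $\sigma-\sigma^0$ acts on $W_k$ as $v\mapsto\varphi_k(v)\xi_{k+1}$, where $\varphi_k$ is a non-zero multiple of the coefficient of $\sigma^{|I_k|-1}$. The kernel of $\varphi_k$ contains no non-zero submodule. For $k\leq l<r$, commutation with $\sigma-\sigma^0$ reads
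$$
\varphi_k(v)\,\pi_{k+1,l+1}(\xi_{k+1})=\varphi_l(\pi_{kl}v)\,\xi_{l+1},\qquad v\in W_k .
$$
So there is a scalar $c$ with $\pi_{k+1,l+1}(\xi_{k+1})=c\,\xi_{l+1}$ and $\varphi_l\circ\pi_{kl}=c\,\varphi_k$. If $c=0$, both blocks vanish. Otherwise $\pi_{k+1,l+1}$ is surjective and $\pi_{kl}$ is injective. In particular, the vanishing of $\pi_{kl}$ depends only on $l-k$.

As $\m$ has a repeated entry, $\pi\neq0$. Let $\delta$ be the least value of $l-k$ for which $\pi_{kl}\neq0$. It is not $0$, since $\pi$ is nilpotent. It is not $1$, since $\lambda$ differs on neighbouring runs. On the subquotient of $V/pV$ spanned by $\delta$ consecutive runs, the square-free polynomial $\pi$ acts as zero, so the entries there are distinct. Surjectivity and injectivity of $\pi_{k,k+\delta}$ give the inclusions in (1).

If $r=\delta+1$, any two incongruent runs lie among $\delta$ consecutive ones. If $r\geq\delta+2$, each $L_k$ is contained in the congruent member of the disjoint family $L_2,\ldots,L_{\delta+1}$. In both cases incongruent runs have no common value, so there are no non-zero module maps between them. This proves (2).

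Suppose that $n+1-\ell\geq p$. Then some value is repeated after the first run, so $r\geq\delta+2$. Put $X=L_2\cup\cdots\cup L_{\delta+1}$. We have shown that $\pi\xi_2=\pi\Pi_\ell$ is a linear combination of the vectors $\xi_{2+j\delta}=\Pi_\ell\Pi_X^j$. Since $\deg(\pi\Pi_\ell)\leq n$, this is an identity of polynomials. Thus $\sigma^{p-1}$ is a polynomial in $\Pi_X$, and is therefore divisible by $\Pi_X-\Pi_X(0)$. So $\Pi_X-1$ is a monomial, and $X$ is a coset of the subgroup of order $|X|$. The same applies to $\m'$, and (3) follows.
\end{proof}

Let $e_a(i)$ be the number of $k<i$ with $m_k=a$, for $0\leq i\leq n+1$. Then
\begin{equation}\label{count}
e_a(i)\geq e_b(i)\quad(a\in Y,\ b\notin Y),\qquad e_a(i)+1\geq e_b(i)\quad(a,b\in Y).
\end{equation}
Indeed, the $j$-th occurrence of $b\notin Y$, or the $(j+1)$-st occurrence of $b\in Y$, lies in a run later than $I_{1+(j-1)\delta}$. When such a run exists, each of $I_1,I_{1+\delta},\ldots,I_{1+(j-1)\delta}$ contains $a$, by Lemma~\ref{lem.structure}(1).

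Call $i$ a {\em first position} if the value $m_i$ does not occur before $i$. All first positions lie in $I_1\cup\cdots\cup I_{\delta+1}$. Define filtered $\Zp$-linear maps $A_k:V\to V'$ as follows. Let $A_1(\Pi_i)=\Pi_i'$. For $2\leq k\leq\delta+1$, put $Y_k=Y\cap L_k$, which is empty unless $k=\delta+1$, and let
$$
A_k=\begin{cases}A_1\circ\Pi_{Y_k}(\sigma^0)&\mbox{on }W_k\oplus W_{k+\delta}\oplus W_{k+2\delta}\oplus\cdots,\\ 0&\mbox{on the other }W_l.\end{cases}
$$

\begin{lemma}\label{lem.lifting}
There are filtered $\Zp[\pi]$-linear maps $Z_k:V\to V'$, $1\leq k\leq\delta+1$, such that:
\begin{enumerate}
\item $Z_k\equiv A_k$ modulo $p$, and $Z_k=A_k$ on $W_1$;
\item $Z_k$ and $A_k$ have the same diagonal entries at all first positions;
\item $y^i(Z_k-A_k)(\Pi_i)\in s\widehat B'$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that the $A_k$ commute with $\pi$ modulo $p$. For $A_1$ this is (b). Let $E_k$ be the projection onto the sum of all $W_l$ with $l\equiv k$ modulo $\delta$. By Lemma~\ref{lem.structure}(2), the map $A_1\Pi_{Y_k}(\sigma^0)E_k$ commutes with $\pi$ modulo $p$. It equals $A_k$, except possibly on $W_1$ when $k=\delta+1$. If $r\geq\delta+2$ there is no difference, because $Y_{\delta+1}=Y$ and $\Pi_Y(\sigma^0)W_1=0$. If $r=\delta+1$, the difference is $A_1\Theta$, where $\Theta$ is $\Pi_{Y_r}(\sigma^0)$ on $W_1$ and zero elsewhere. In that case $\pi\equiv\pi_{1r}$, and modulo $p$ its image is killed by $\Pi_{L_1}(\sigma^0)$ and $\Pi_{L_r}(\sigma^0)$, hence by $\Pi_{Y_r}(\sigma^0)$. So $\pi\Theta\equiv0\equiv\Theta\pi$.

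In the second alternative of Lemma~\ref{lem.structure}(3), Lemma~\ref{lem.cyclic} shows that $\pi$ commutes exactly with $A_1$ and the $E_k$, and hence with $\sigma^0=\sum_{k=1}^\delta E_k\sigma E_k$. We then take $Z_k=A_k$.

Suppose now that $n+1-\ell\leq p-1$. For each value $a$ of $\m$, let $1_a\in V$ be the idempotent belonging to the root $-1/\hat a$. Then
$$
1_aV\cong\Zp[\pi]/(\pi^{e_a(n+1)}),\qquad\Pi_iV=\bigoplus_a\pi^{e_a(i)}1_aV .
$$
A filtered $\Zp[\pi]$-linear map $V\to V'$ thus amounts to an arbitrary choice, for each $a$, of the image of $1_a$ in
$$
H_a=\bigoplus_b\pi^{k_{ab}}1_{b'}V',\qquad k_{ab}=\max_i\,(e_b(i)-e_a(i)).
$$
The same description holds modulo $p$, and for endomorphisms of $V$ or $V'$.

For $a\in Y$, let $\eta_a$ be the polynomial of degree less than $\ell$ that equals $1$ at $-1/\hat a$ and vanishes at the other roots of $\Pi_Y$. These polynomials form a basis of $W_1$. For $b\notin Y$ put $\eta_b=1_b$. By \eqref{count}, $1_a\mapsto\eta_a$ defines a filtered endomorphism of $V$. Its diagonal entries are $1$, so it is a filtered automorphism. Hence we may equally well prescribe the images of the $\eta_a$ in the $H_a$.

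For $a\in Y$ put $Z_k(\eta_a)=A_k(\eta_a)$. This element is $\eta_{a'}$ or $0$, so it lies in $H_a$. For $b\notin Y$ let $Z_k(\eta_b)$ be an element of $H_b$ congruent to $A_k(\eta_b)$ modulo $p$. Then (1) holds. Adding a suitable multiple of $p1_{b'}$ to $Z_k(\eta_b)$ corrects the diagonal entry at the first position of $b$, and does not affect the entries for other values. This gives (2).

Statement (3) is trivial for $i<\ell$. For $i\geq\ell$ we have $(Z_k-A_k)(\Pi_i)\in p\,\Pi'_iV'$. The module $\Pi'_iV'$ is cyclic over $\Zp[\sigma^{-1}]$ and has rank at most $p-1$. It is thus spanned by the $\sigma^{-j}\Pi_i'$ with $0\leq j\leq p-2$. Finally,
$$
p\,y^i\sigma^{-j}\Pi'_i=-s^{p-1-j}y^j\cdot y^i\Pi_i'\in s\widehat B'.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For a return, and $\zeta$ of order $p$, put
$$
\widetilde\Delta_{ij}(\zeta)=\prod_{i<k<j}(\zeta^{-c_k/2}-\zeta^{c_k/2}),
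$$
with $c_k$ as in \eqref{torsion}. At $x=\zeta$ and $t=\zeta^{-1/m_i}$ we have $t^{-m_k/2}=\zeta^{(1-c_k)/2}$. So, for diagonal entries $\tilde u_i$ taken with respect to the $\widetilde Q_i$, Lemma~\ref{lem.torsion}(2) reads
\begin{equation}\label{sym}
\tilde u_i\widetilde\Delta_{ij}(\zeta)=\tilde u_j\widetilde\Delta'_{ij}(\zeta).
\end{equation}

{\em Necessity.} Let $f:M\to M'$ be monomial. The returns agree by Lemma~\ref{lem.torsion}(1). By \eqref{sym}, the real number $\widetilde\Delta_{ij}(\zeta)/\widetilde\Delta'_{ij}(\zeta)$ is a power of $\zeta$, so it equals $1$. Franz's independence lemma (\cite{Fra}, \cite[\S12]{Mil}) states that integers $n_c$, $c\in\FF_p^\times$, must all vanish if $n_c=n_{-c}$, $\sum n_c=0$ and $\prod(1-\zeta^c)^{n_c}=1$ for every $\zeta$ of order $p$. Applied to $|\Delta_{ij}/\Delta'_{ij}|^2$, it shows that the $c_k$ and $c'_k$ agree up to order and signs. Each sign change reverses the sign of $\widetilde\Delta_{ij}$, so their number is even. This proves (a).

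The kernel of $M\to B$ consists of the elements killed by a power of $x-1$, so $f$ descends to $B$. The ring $B/pB=\FF_p[s,y]/(s^{p-1},\prod_k(y+m_ks))$ is graded, with homogeneous basis $y^k\cdot y^j\Pi_j$, where $0\leq k\leq p-2$ and $0\leq j\leq n$. As $f$ is monomial, it sends $y^j\Pi_j$ to $y^j\Pi_j'$ plus terms of higher degree. With $T=J(\m)^{p-1}$ we have the homogeneous relation
$$
0=s^{p-1}\cdot y^i\Pi_i=\sum_{i\leq j\leq i+p-1}T_{ij}\,y^{p-1+i-j}\cdot y^j\Pi_j .
$$
Apply $f$, take the part of degree $p-1+i$, and subtract the corresponding relation for $\m'$. The terms with $j=i$ cancel, because $T_{ii}=T'_{ii}=1$. The remaining terms are multiples of distinct basis vectors. Hence $T=T'$, which is (b).

{\em Sufficiency.} Assume (a) and (b). Proportional sequences are equivalent. So are any two sequences without returns, by Proposition~\ref{prop.reduce}(2) with $d=1$. We may thus use Lemmas~\ref{lem.structure} and \ref{lem.lifting}, and we rescale $\m'$ so that it agrees with $\m$ on $I_1$. We look for a $\Lambda$-linear map $f:B\to B'$ such that
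\begin{equation}\label{goal}
f(\widetilde Q_i)\in\widetilde Q_i'+F'_{i+1},\qquad f(1)=1,\qquad f(\widetilde Q_i)\in\widetilde Q'_i+(t-1)B'
\end{equation}
for all $i$.

This suffices. By the last condition, $f$ and the identity of $\Lambda/(1-x)^{n+1}$ combine to a map $M\to M'$, which is monomial and fixes $1$. Neighbouring weights are distinct, by Lemma~\ref{lem.structure}(1), so $\langle\chi_i,\chi_{i+1}\rangle=\Gamma$. Every point therefore lies above all points of later levels. By Lemma~\ref{lem.order}, any monomial map is then an order isomorphism, and Proposition~\ref{prop.lift} applies.

Conditions \eqref{goal} ask that a given element lie in the image of a homomorphism of finitely generated abelian groups, defined on $\mathrm{Hom}_\Lambda(B,B')$. It is enough to check this after tensoring with $\ZZ[1/p]$ and with $\Zp$. Moreover, (a) and \eqref{sym} show that the entries $\tilde u_i$ of any filtered $\Lambda$-linear map depend only on the value $m_i$. For a filtered map, the first condition in \eqref{goal} therefore needs checking only at first positions.

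Over $\ZZ[1/p]$ the last condition is empty, and the distinct factors $1-t^ax$ of $\Phi(x)$ are comaximal. So $B[1/p]$ splits by idempotents $\epsilon_a$ into the modules $\Lambda[1/p]/(\Phi^{e_a(n+1)})$, and $F_i$ is generated by the $\Phi(x)^{e_a(i)}\epsilon_a$. Put
$$
f(\epsilon_b)=h_b\,\epsilon_{b'}\quad(b\neq m_0),\qquad f(\epsilon_{m_0})=\epsilon_{m_0'}+\sum_{b\notin Y}(1-h_b)\epsilon_{b'} .
$$
Here $h_b=1$ for $b\in Y$, while for $b\notin Y$ we choose $h_b\in\Lambda[1/p]$ so that $\tilde u_i=1$ at the first position of $b$. By \eqref{count}, this map is well defined and filtered. It fixes $1$, and $\tilde u_i=1$ on $I_1$ because the weights agree there.

Over $\Zp$ we take
$$
f=Z_1+\sum_{k=2}^{\delta+1}s\,G_k(s,y)\,y^{|Y_k|}Z_k ,
$$
with series $G_k\in\Zp[[s,y]]$ to be chosen, acting by multiplication on $\widehat B'$. For $k\geq2$, the vector $A_k(\Pi_i)$ is a combination of the $\Pi'_j$ with $j\leq i+|Y_k|$. So, by Lemma~\ref{lem.lifting}(3), $y^{|Y_k|}Z_k$ maps $\widehat B$ into $\widehat B'$, and
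$$
f(y^i\Pi_i)\in y^i\Pi'_i+s\widehat B' .
$$
Both $y^i\Pi_i$ and $y^i\Pi'_i$ reduce to $y^i$ modulo $s$. Thus $f$ is a filtered map $\widehat B\to\widehat B'$ that satisfies the last condition in \eqref{goal}. It fixes $1$ by Lemma~\ref{lem.lifting}(1).

It remains to arrange the diagonal. By \eqref{epsilon}, $\widetilde Q_i\equiv w_i\,y^i\Pi_i$ modulo $F_{i+1}$, where $w_i=\prod_{j<i}\varepsilon(\hat m_js_i,y)\in\cO^\times$. So the diagonal entry of $f$ with respect to the $y^i\Pi_i$ has to be $w_i'/w_i$ at first positions. Let $i\in I_k$, and let $\lambda$ be the value of $\lambda_i$ on this run. The factors with $j\in I_k$ cancel in $w'_i/w_i$, and $s_i=\hat\lambda s_i'$. Hence
$$
\frac{w_i'}{w_i}=U_k(s_i'),\qquad U_k(s)=\prod_{j<\min I_k}\frac{\varepsilon(\hat m_j's,y)}{\varepsilon(\hat m_j\hat\lambda s,y)}\in\cO[[s]],\qquad U_k(0)=1 .
$$

Let $\rho_i\in1+p\Zp$ be the diagonal entries of $Z_1$. On $I_1$ we have $\rho_i=1=U_1$, as required. It follows that the entries $\tilde u_i$ of $Z_1$ equal $1$ at all occurrences of values from $Y$. In other words, $\rho_i=U_k(s_i')$ whenever $i\in I_k$ and $m_i\in Y$.

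Fix $k$ with $2\leq k\leq\delta+1$. Let $D_k$ be the Lagrange polynomial with $D_k(0)=1$ and $D_k(s'_i)=\rho_i$ for $i\in I_k$. The denominators in Lagrange's formula for $D_k-1$ are unit multiples of $y^{|I_k|}$. They divide $p$ in $\cO$, so $D_k\in\cO[s]$. The series $U_k-D_k$ vanishes at $0$ and at the $s'_i$ with $m_i\in Y_k$. Since these are distinct elements of the maximal ideal of $\cO$,
$$
U_k(s)-D_k(s)=s\,G_k(s)\prod_{a\in Y_k}(y+\widehat{a'}s)
$$
for some $G_k\in\cO[[s]]$, which we lift to $\Zp[[s,y]]$. At a first position $i\in I_k$, Lemma~\ref{lem.lifting}(2) shows that only $Z_1$ and $Z_k$ contribute to the diagonal entry of $f$. That entry is
$$
\rho_i+s_i'\,G_k(s_i')\prod_{a\in Y_k}(y+\widehat{a'}s_i')=U_k(s_i')=\frac{w_i'}{w_i}.
$$
Thus \eqref{goal} is solvable over $\Zp$ as well, and the proof is complete.
\end{proof}

In high dimensions the criterion takes an elementary form.

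\begin{corollary}\label{cor.high}
Let $n\geq2p-3$. Then $\m\sim\m'$ if and only if the two sequences are proportional or form a cyclic pair.
\end{corollary}
\begin{proof}
As $n+1\geq p$, the sequence $\m$ has a return. For an equivalent non-proportional pair, Lemma~\ref{lem.structure}(1) gives $\ell\leq p-2$. So $n+1-\ell\geq p$, and the pair is cyclic.

Conversely, a cyclic pair has the same returns, and satisfies (b) by Lemma~\ref{lem.cyclic}. Between consecutive occurrences of $a\in X_k$ there lie some elements of $X_k$, and each element of $X\setminus X_k$ once. Since $X/a=X'/a'$ and $X_k/a=\mu_kX_k/a'$, the two tuples in (a) are permutations of each other.
\end{proof}

In low dimensions the theorem reproduces the classification of classical lens spaces. Let $L(p;c_1,\ldots,c_k)$ be the quotient of $S^{2k-1}$ by the action of $\ZZ_p$ with rotation numbers $c_1,\ldots,c_k$.

\begin{corollary}\label{cor.classical}
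Let $k\geq2$, and let $(c_1,\ldots,c_k)$ and $(c'_1,\ldots,c'_k)$ be tuples of distinct elements of $\FF_p\setminus\{0,1\}$. Then
$$
(1,1-c_1,\ldots,1-c_k,1)\sim(1,1-c'_1,\ldots,1-c'_k,1)
$$
if and only if there is a diffeomorphism $L(p;c_1,\ldots,c_k)\to L(p;c'_1,\ldots,c'_k)$ that preserves the orientation and the preferred generator of the fundamental group.
\end{corollary}
\begin{proof}
The only return is $(0,k+1)$, and (a) is the Reidemeister--Franz criterion for such a diffeomorphism, \cite[\S12]{Mil}. We have $\pi\Pi_i=0$ for $i\geq1$, and $\pi$ is divisible by $\Pi_{k+1}$. So $J(\m)^{p-1}-1$ has a single non-zero entry. It is the value of $\pi/\Pi_{k+1}$ at $\sigma=-1$, namely $(c_1\cdots c_k)^{-1}$. Hence (a) implies (b).
\end{proof}

In this family, (b) says that $c_1\cdots c_k=c_1'\cdots c_k'$. This is the classical condition for a homotopy equivalence that preserves the orientation and the generator.

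\begin{example}
Let $p=7$. By \cite{ERRS}, all seven-dimensional quantum lens spaces of this order have isomorphic $C^*$-algebras. Equivariantly, $(1,3,4,1)\sim(1,6,5,1)$, since the tuples $(5,4)$ and $(2,3)$ differ by two sign changes. The sequences $(1,2,4,1)$ and $(1,3,6,1)$ satisfy (b) but not (a). They correspond to the spaces $L(7;6,4)$ and $L(7;5,2)$, which are homotopy equivalent but not diffeomorphic. In dimension five, $(1,1,2)$ and $(1,1,3)$ satisfy (a) but are inequivalent by Theorem~\ref{thm.five}. So neither condition of Theorem~\ref{thm.main} can be omitted.
\end{example}

\end{document}
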